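\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\qq}{\mathfrak{Q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Nm}{\mathrm{N}_{L/K}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\title{On $S$-split $p$-Hilbert class field towers: a short proof of a theorem of Maire and Sankara}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

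\begin{abstract}
Let $K$ be a number field with a finite $p$-Hilbert class field tower and enough archimedean places. Maire and Sankara showed that a tame base change can make any finite set of primes split completely in the tower without changing its Galois group. We give a short proof of this theorem from classical class field theory. It rests on one explicit character, and needs neither governing fields nor the stability theorem of Hajir--Maire--Ramakrishna. When $\zeta_p\notin K$, it also gives a base change that is cyclic and ramified at a single prime.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime number $p$. For a number field $K$, write $L_p(K)$ for its maximal unramified pro-$p$ extension, and $G_K$ for the Galois group of $L_p(K)/K$. If $S$ is a finite set of primes of $K$, or of a subfield of $K$, write $L_p^S(K)$ for the largest subextension of $L_p(K)/K$ in which the primes above $S$ split completely.

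Ozaki \cite{O} proved that every finite $p$-group is of the form $G_K$, and Hajir, Maire and Ramakrishna \cite{HMR} gave a simpler and effective proof. To pass from $L_p$ to $L_p^S$, one asks the following question:

\smallskip
{\it Can a base change make the primes of $S$ split in a finite $p$-tower, while keeping the Galois group of the tower?}
\smallskip

Maire and Sankara \cite{MS} showed that it can, under a condition on the signature $(r_{K,1},r_{K,2})$ of $K$. For a finite $p$-group $G$, put $h^i_G=\dim H^i(G,\Z/p)$, and write $p^{e_G}$ for the exponent of $G$. The aim of this note is a short proof of their result.

\begin{Theorem}[Maire--Sankara]\label{main}
Let $K$ be a number field for which $G:=G_K$ is finite, and suppose that
\begin{equation}\label{star}\tag{$*$}
r_{K,1}+r_{K,2}\ \geq\
\begin{cases}
h^2_G+h^1_G & \text{if } \zeta_p\in K,\\
h^2_G+1 & \text{if } \zeta_p\notin K.
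\end{cases}
\end{equation}
For every finite set $S$ of primes of $K$, there is an extension $F/K$ of degree $p^m$, tamely ramified and unramified at infinity, such that
\begin{itemize}
\item[$(i)$] $L_p(F)=L_p^S(F)$;
\item[$(ii)$] $\Gal(L_p^S(F)/F)\simeq G$;
\item[$(iii)$] exactly $m$ primes of $K$ ramify in $F$;
\item[$(iv)$] $m\leq e_G$.
\end{itemize}
Moreover, each prime of $S$ is inert in $F/K$.
\end{Theorem}

\begin{Remark}
Condition \eqref{star} is the hypothesis $A_K\geq h^1_G$ of \cite[Theorem 2.1]{MS}, which is the sharper form of their result. It follows from the hypothesis $r_{K,1}+r_{K,2}\geq h^1_G+h^2_G$ of their introduction: either $h^1_G\geq 1$, or $G$ is trivial and \eqref{star} always holds.
\end{Remark}

As in \cite{MS}, combining Theorem \ref{main} with the main theorem of \cite{HMR} gives the following.

\begin{Corollary}\label{coro}
Suppose that $p$ does not divide the class number of $K$. For every finite set $S$ of primes of $K$ and every finite $p$-group $G$, some finite extension $F/K$, tamely ramified and unramified at infinity, satisfies $\Gal(L_p^S(F)/F)\simeq G$.
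\end{Corollary}

We keep the plan of \cite{MS}, which is to stack extensions of degree $p$ that are ramified at one prime $\q$, are inert at $S$, and preserve the tower $L:=L_p(K)$. The difficulty is to find $\q$. In \cite{MS}, the tower is preserved thanks to the stability theorem \cite[Theorem 1]{HMR}, whose proof uses the structure theory of $\F_p[G]$-modules and the governing fields of $K$ and $L$. Inertness comes from a five-term exact sequence for the governing field attached to $S$, with an auxiliary prime in one case. This gives two conditions on the Frobenius of $\q$, and a linear disjointness argument shows that they are compatible.

We replace these three steps by a formula. Let $g_1,\dots,g_d$ generate $G$, and for $\fl\in S$ let $w_\fl$ be the normalized valuation at one prime of $L$ above $\fl$. For suitable homomorphisms $\lambda_i:L^\times\to\Z/p$, set
\begin{equation}\label{formula}
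f(x)=\sum_{\fl\in S}w_\fl(x)+\sum_{i=1}^d\lambda_i\big(g_i(x)/x\big)\ \in\Z/p \qquad (x\in L^\times).
\end{equation}
We take a prime of $L$ whose $p$th power residue symbol agrees with $f$ on the $S$-units of $K$ and on the units of $L$. On $K^\times$ the second sum vanishes, and the first one produces an extension inert at $S$. On units the first sum vanishes, and the second one prevents the tower from growing. There is no compatibility left to check.

Several ingredients come from earlier work. The second sum in \eqref{formula} is an explicit substitute for the Frobenius element $(g_1-1,\dots,g_d-1)$ of \cite[Theorem 1]{HMR}. Lemma \ref{norms} is the count of norms behind \cite[Fact 5]{HMR}, which rests on \cite[Lemma 9]{R}. Residue symbols along a Galois orbit of primes are prescribed in \cite[Lemma 3]{O}, and more recently in \cite[Lemma 2.2]{Kim}. We build an id\`ele class character as in \cite[Lemma 7.1]{MU}, and we use an argument on inertia groups due to Iwasawa \cite{I}. We prove all that we need from these sources for Theorem \ref{main}.

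\medskip

Three short lemmas make up \S 1, and the theorem is deduced from them in \S 2. In \S 3, we show that the degree obtained is optimal, and that $F/K$ can be taken cyclic when $\zeta_p\notin K$.

\bigskip

{\bf Preliminaries}

\smallskip

We write $\zeta_n$ for a primitive $n$th root of unity. Primes are finite primes. In an extension that is unramified, or unramified outside a set of primes, real places are required to stay real. A $\Z/p$-extension is a cyclic extension of degree $p$. Besides the theorems of Dirichlet and Chebotarev and Kummer theory, we use the following standard facts (see \cite{T}).

\smallskip

$\bullet$ For a number field $K$, let $E_K$, $E_K^S$ and $C_K$ be its groups of units, of $S$-units and of id\`ele classes. Let $U_\p$ be the unit group of the completion $K_\p$, let $v_\p$ be its normalized valuation, and put
$$\U_K^S=\prod_{v\mid\infty}K_v^\times\times\prod_{\fl\in S}K_\fl^\times\times\prod_{\p\notin S}U_\p,\qquad \U_K=\U_K^\emptyset.$$
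Then $\U_K^S/E_K^S$ is an open subgroup of $C_K$, whose index is the $S$-class number. A continuous character of $C_K$ of order $n$ defines a cyclic extension of degree $n$, whose inertia and decomposition groups at $\p$ are the images of $U_\p$ and $K_\p^\times$. This extension is unramified at infinity if the character is trivial on the archimedean factors.

\smallskip

$\bullet$ Let $\m$ be a squarefree ideal of a number field $L$, prime to $p$. The ray class group modulo $\m$ is an extension of the class group by the cokernel of $E_L\to(\cO_L/\m)^\times$. It surjects onto the Galois group of any $\Z/p$-extension of $L$ unramified outside $\m$.

\smallskip

$\bullet$ Let $L/K$ be a finite Galois extension with group $G$. Tate's theorem gives $\hat H^{-1}(G,C_L)\simeq H_2(G,\Z)$. If $L/K$ is unramified, then $\hat H^i(G,\U_L)=0$ for all $i$.

\section{Tools for the proof}

In this section, $K$, $G$ and $S$ are as in Theorem \ref{main}. Put $L=L_p(K)$ and $d=h^1_G$, and fix generators $g_1,\dots,g_d$ of $G$. By maximality of $L$, its class number is prime to $p$.

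\subsection{Norms of units}

We first choose the $\lambda_i$. This is the only use of \eqref{star}.

\begin{lem}\label{norms}
There are homomorphisms $\lambda_1,\dots,\lambda_d:L^\times\to\Z/p$ such that $u\mapsto\big(\lambda_i(\Nm u)\big)_i$ maps $E_L$ onto $(\Z/p)^d$.
\end{lem}

\begin{proof}
It suffices to show that the image of $\Nm E_L$ in the vector space $L^\times/(L^\times)^p$ has dimension at least $d$. As $\U_L/E_L$ has index prime to $p$ in $C_L$, we have
$$E_K/\Nm E_L=\hat H^0(G,E_L)\simeq\hat H^{-1}(G,\U_L/E_L)\simeq\hat H^{-1}(G,C_L)\simeq H_2(G,\Z).$$
By the universal coefficient theorem, this group has $p$-rank $h^2_G-d$. So the image of $\Nm E_L$ in $E_K/E_K^p$ has codimension $h^2_G-d$. Put $r=r_{K,1}+r_{K,2}$.

If $\zeta_p\in K$, then $E_K/E_K^p$ has dimension $r$, and the kernel of its map to $L^\times/(L^\times)^p$ has dimension at most $d$ by Kummer theory. The dimension we want is thus at least $r-h^2_G\geq d$.

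If $\zeta_p\notin K$, then $E_K/E_K^p$ has dimension $r-1$. The kernel is now trivial, since $L/K$ is Galois and $\zeta_p\notin L$. The dimension we want is $r-1-h^2_G+d\geq d$.
\end{proof}

\subsection{The character $f$}

With these $\lambda_i$, define $f:L^\times\to\Z/p$ by \eqref{formula}.

\begin{lem}\label{character}
The homomorphism $f$ has the following properties:
\begin{itemize}
\item[$(i)$] $f(x)=\sum_{\fl\in S}v_\fl(x)$ for all $x\in K^\times$;
\item[$(ii)$] $u\mapsto\big(f(g^{-1}u)\big)_{g\neq1}$ maps $E_L$ onto $(\Z/p)^{G\setminus\{1\}}$.
\end{itemize}
\end{lem}

\begin{proof}
Point $(i)$ holds because $G$ fixes $K$ and $L/K$ is unramified.

Let $R=(\Z/p)[G]$. Its augmentation ideal $I=\sum_iR(g_i-1)$ is nilpotent. For $u\in E_L$, put
$$\Lambda_i(u)=\sum_{g\in G}\lambda_i(g^{-1}u)\,g\ \in R.$$
The homomorphism $(\Lambda_1,\dots,\Lambda_d):E_L\to R^d$ is $G$-equivariant, so its image is a left submodule. It is onto modulo $I$ by Lemma \ref{norms}, since $\Lambda_i(u)$ has augmentation $\lambda_i(\Nm u)$. By Nakayama's lemma, it is onto. Valuations vanish on units, so
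$$\sum_{g\in G}f(g^{-1}u)\,g=\sum_{i=1}^d\sum_{g\in G}\big(\lambda_i(g_ig^{-1}u)-\lambda_i(g^{-1}u)\big)\,g=\sum_{i=1}^d\Lambda_i(u)\,(g_i-1).$$
As $u$ varies, this runs through all of $I$. Since the coefficients at $g\neq1$ of an element of $I$ are arbitrary, $(ii)$ follows.
\end{proof}

\subsection{Residue symbols}

A prime has \emph{degree one} if its residue field is a prime field.

\begin{lem}\label{symbol}
Let $W\subset L^\times$ be a finitely generated subgroup. There are infinitely many primes $\qq\nmid p$ of $L$ of degree one, at which the elements of $W$ are units, for which some surjective homomorphism $\chi:(\cO_L/\qq)^\times\to\Z/p$ satisfies $\chi(x)=f(x)$ for all $x\in W$.
\end{lem}

\begin{proof}
Put $L'=L(\zeta_p)$. As $[L':L]$ is prime to $p$, the group $L^\times/(L^\times)^p$ injects into $L'^\times/(L'^\times)^p$. Kummer theory then gives $\sigma\in\Gal(L'(\sqrt[p]{W})/L')$ with $\sigma(\sqrt[p]{x})=\zeta_p^{f(x)}\sqrt[p]{x}$ for all $x\in W$. By Chebotarev's theorem, $\sigma$ is the Frobenius of infinitely many primes $\qq'$ of $L'$ of degree one, prime to $p$ and to $W$. If $q$ is the norm of such a prime, then
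$$x^{(q-1)/p}\equiv\zeta_p^{f(x)}\pmod{\qq'}\qquad(x\in W).$$
Take $\qq$ below $\qq'$, and define $\chi$ by $y^{(q-1)/p}\equiv\zeta_p^{\chi(y)}\pmod{\qq'}$.
\end{proof}

\section{Main result}

\subsection{Proof of Theorem \ref{main}}\label{proof}

We begin with one step of degree $p$ (compare \cite[Proposition 2.6]{MS}).

\begin{propo}\label{step}
Let $K$ and $S$ be as in Theorem \ref{main}. For infinitely many primes $\q\nmid p$ of $K$, there is a $\Z/p$-extension $N/K$ such that
\begin{itemize}
\item[$(i)$] $N/K$ is ramified at $\q$, unramified outside $\q$, and inert at every prime of $S$;
\item[$(ii)$] $L_p(N)=L_p(K)N$, and $G_N\simeq G_K$.
\end{itemize}
\end{propo}

\begin{proof}
We may enlarge $S$ so that it generates the class group of $K$; then $C_K=\U_K^S/E_K^S$. Apply Lemma \ref{symbol} to $W=E_K^SE_L$, choosing $\qq$ above a prime $\q\notin S$ of $K$. Since $\qq$ has degree one, $\q$ splits completely in $L$, and $\cO_K/\q=\cO_L/\qq$.

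\smallskip

$(i)$ Consider the continuous character
$$\psi:\U_K^S\to\Z/p,\qquad \psi(y)=\sum_{\fl\in S}v_\fl(y_\fl)-\chi(y_\q).$$
It vanishes on $E_K^S$ by Lemma \ref{character}$(i)$, so it is a character of $C_K$. It maps $U_\q$ onto $\Z/p$, is trivial on the other $U_\p$ and at infinity, and sends a uniformizer at any $\fl\in S$ to $1$. The extension $N/K$ that it defines therefore satisfies $(i)$.

\smallskip

$(ii)$ Put $\m=\prod_{g\neq1}g\qq$. The map $x\mapsto\big(\chi(g^{-1}x)\big)_{g\neq1}$ identifies $(\cO_L/\m)^\times$ modulo $p$th powers with $(\Z/p)^{G\setminus\{1\}}$. By Lemma \ref{character}$(ii)$, $E_L$ maps onto this group. So the ray class group of $L$ modulo $\m$ has order prime to $p$, and \emph{$L$ has no $\Z/p$-extension unramified outside $\m$.}

Let $M$ be the $p$-Hilbert class field of $LN$. It is a Galois $p$-extension of $L$, unramified outside $\m\qq$. Let $H\subset\Gal(M/L)$ be the inertia group of a prime above $\qq$. If $H$ were a proper subgroup, it would lie in a normal subgroup of index $p$, whose fixed field would be a $\Z/p$-extension of $L$ unramified outside $\m$. Hence $M/L$ is totally ramified at $\qq$. But $M/LN$ is unramified, so $M=LN$.

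Thus $LN/N$ is an unramified Galois $p$-extension, and $LN$ has no unramified $\Z/p$-extension. This means that $L_p(N)=LN$. Finally $L\cap N=K$, as $N/K$ is totally ramified at $\q$, and so $G_N\simeq G$.
\end{proof}

We can now prove Theorem \ref{main}. Let $p^m$ be the largest residue degree in $L/K$ of a prime of $S$ (take $m=0$ if $S$ is empty). It is the order of an element of $G$, which gives $(iv)$.

The field $N$ of Proposition \ref{step} again satisfies \eqref{star}: it has the same tower group as $K$, it has more archimedean places, and it contains $\zeta_p$ if and only if $K$ does. So we may apply the proposition $m$ times in succession, each time to the primes above $S$, and each time with a prime $\q$ of a new residue characteristic. We obtain an extension $F/K$ of degree $p^m$, tamely ramified at exactly $m$ primes, unramified at infinity and inert at $S$, with $L_p(F)=LF$ and $G_F\simeq G$.

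For $\fl\in S$, the completion of $F$ above $\fl$ is the unramified extension of $K_\fl$ of degree $p^m$. It contains the completions of $L$ above $\fl$, which are unramified of degree dividing $p^m$. So the prime of $F$ above $\fl$ splits completely in $LF=L_p(F)$. This proves $(i)$, and $(ii)$ follows. \qed

\subsection{Proof of Corollary \ref{coro}}

If $G$ is trivial, take $F=K$. Otherwise, the main theorem of \cite{HMR} gives a finite extension $\tilde K/K$, tamely ramified and unramified at infinity, with $G_{\tilde K}\simeq G$. The field constructed there satisfies \eqref{star}, since the Inductive Step of \cite[\S 3]{HMR} carries along a stronger inequality. Apply Theorem \ref{main} to $\tilde K$ and to the primes above $S$. \qed

\section{Remarks}

\subsection{On the degree}

The degree $p^m$ chosen in \S\ref{proof} is the smallest possible. Indeed, let $F/K$ be any finite extension with $L_p(F)=L_p^S(F)$, and let $\fl\in S$. Since $LF\subset L_p(F)$, each local degree of $F/K$ above $\fl$ is a multiple of the residue degree of $\fl$ in $L/K$. These local degrees add up to $[F:K]$, so $p^m$ divides $[F:K]$.

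\subsection{On cyclic base change}

Formula \eqref{formula} also makes sense modulo a power of $p$. When $\zeta_p\notin K$, this removes the iteration, and one ramified prime is enough.

\begin{thm}
Let $K$ and $S$ be as in Theorem \ref{main}, with $\zeta_p\notin K$. For every $m\geq1$, there is a cyclic extension $F/K$ of degree $p^m$, totally ramified at a prime $\q\nmid p$, unramified outside $\q$ and inert at $S$, such that $L_p(F)=L_p(K)F$ and $G_F\simeq G_K$. If the residue degrees in $L_p(K)/K$ of the primes of $S$ divide $p^m$, for instance if $m\geq e_G$, then $L_p(F)=L_p^S(F)$.
\end{thm}

\begin{proof}
Put $n=p^m$. Note that $p$ is odd and that $\zeta_p\notin L$. We repeat the proof with $\Z/n$ in place of $\Z/p$.

The group $L^\times$ is the product of a free abelian group and a finite group of order prime to $p$. So the $\lambda_i$ lift to homomorphisms $L^\times\to\Z/n$, and the map $E_L\to(\Z/n)^d$ of Lemma \ref{norms} is onto because it is onto modulo $p$. The proof of Lemma \ref{character} is unchanged, as the augmentation ideal of $(\Z/n)[G]$ is nilpotent.

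The proof of Lemma \ref{symbol} applies with $L'=L(\zeta_n)$ and $n$th roots, provided that $L^\times/(L^\times)^n\to L'^\times/(L'^\times)^n$ is injective. The kernel of this map is $H^1(\Delta,\mu_n)$, where $\Delta=\Gal(L'/L)$ and $\mu_n=\langle\zeta_n\rangle$. As $\Delta$ is cyclic, this group has the same order as $\hat H^0(\Delta,\mu_n)$, which is trivial because $\mu_n\cap L=\{1\}$.

In Proposition \ref{step}, the character $\psi$ now maps $U_\q$ onto $\Z/n$ and sends a uniformizer at any $\fl\in S$ to $1$. It defines a cyclic extension $F/K$ of degree $n$, totally ramified at $\q$, unramified outside $\q$ and inert at $S$. The proof of point $(ii)$ applies to $F$, with $\chi$ reduced modulo $p$. The last assertion follows by comparing completions, as at the end of \S\ref{proof}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{HMR} F. Hajir, C. Maire, R. Ramakrishna, \emph{On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups}, Algebra \& Number Theory \textbf{18} (2024), no.~4, 771--786. Numbering as in arXiv:2204.08408.

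\bibitem{I} K. Iwasawa, \emph{A note on class numbers of algebraic number fields}, Abh. Math. Sem. Univ. Hamburg \textbf{20} (1956), 257--258.

\bibitem{Kim} K.-S. Kim, \emph{Maximal unramified $p$-extensions with prescribed Galois groups: a quantitative refinement of Ozaki's theorem}, arXiv:2609.22766 (2026).

\bibitem{MS} C. Maire, K. Sankara, \emph{On $S$-split $p$-Hilbert class field towers with prescribed Galois groups}, arXiv:2508.07946 (2025).

\bibitem{MU} N. Markin, S. V. Ullom, \emph{Minimal ramification in nilpotent extensions}, Pacific J. Math. \textbf{253} (2011), 125--143. Numbering as in arXiv:1007.3933.

\bibitem{O} M. Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. \textbf{183} (2011), 649--680. Numbering as in arXiv:0705.2293.

\bibitem{R} P. Roquette, \emph{On class field towers}, in: Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 231--249.

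\bibitem{T} J. Tate, \emph{Global class field theory}, in: Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 162--203.

\end{thebibliography}

\end{document}
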